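\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\osc{\operatorname{osc}}
\numberwithin{equation}{section}

\begin{document}

\title[$C^0$-estimates and Bernstein polynomials]{$C^0$-estimates for Wright--Fisher chains and the strong converse inequality for multivariate Bernstein polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
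The Bernstein operator on a simplex is the transition operator of the Wright--Fisher chain of population genetics. On an interval, its uniform error is equivalent to the Ditzian--Totik modulus of smoothness, by a theorem proved in 1994 by Totik and by Knoop and Zhou. We prove the corresponding theorem in every dimension: for each continuous function and each single degree, the error is comparable to the $K$-functional of the Kimura operator and to an explicit modulus of smoothness. The equivalence with a $K$-functional extends to iterates, Boolean sums and products of simplices, and the equivalence with the modulus has a local form which holds up to the corners. The proofs rest on estimates of derivatives by the supremum norm of the initial data, which hold uniformly for the chain and for its diffusion limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}

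A basic question about an approximation process is which property of a function determines the size of the error. For the polynomials introduced by S.~Bernstein (1912), the answer on an interval was found by V.~Totik \cite{Totik} and by H.-B.~Knoop and X.~Zhou \cite{KZ2}: the uniform error at degree $n$ is bounded above and below by constant multiples of the Ditzian--Totik modulus $\omega^2_\varphi(f,n^{-1/2})$ of \cite{DT}. The lower bound is the difficult half. Because it involves only one degree, it is called a \emph{strong converse inequality of type A} \cite{DI}.

In several variables, the functions with a given power rate of approximation were described by Z.~Ditzian \cite{D86} and by Z.~Ditzian and X.~Zhou \cite{DZ}. To the best of our knowledge, a two-sided estimate at a single degree has remained unknown, even on the triangle and on the square. We prove such an estimate on all simplices and on their products. Our starting point is the work of C.~Pop \cite{Pop} on Kimura diffusions, in which interpolation and absorption are used to bound high-order norms of solutions by their supremum norm.

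Let $d\geq1$, and let
\[
S=S_d:=\{x=(x_0,\ldots,x_d)\in[0,1]^{d+1}:\ x_0+\cdots+x_d=1\}.
\]
We write $\|\cdot\|$ for the supremum norm. The Bernstein polynomial of degree $n\geq 1$ of $f\in C(S)$ is
\begin{equation}
\label{eq:Bn}
B_nf(x):=\sum_{\nu\in\NN^{d+1},\,|\nu|=n}f(\nu/n)\binom n\nu x^\nu .
\end{equation}
Thus $B_n$ describes one generation of the neutral Wright--Fisher chain with $n$ individuals and $d+1$ types. Let $e_0,\ldots,e_d$ be the vertices of $S$, let $e_{ij}:=e_i-e_j$, and let $\partial_{ij}$ be the derivative along $e_{ij}$. The diffusion limit of the chain is generated by the Kimura operator
\begin{equation}
\label{eq:L}
Lu:=\frac12\sum_{0\leq i<j\leq d}x_ix_j\,\partial_{ij}^2u .
\end{equation}
Its $K$-functional is
\[
K(f,\tau):=\inf_g\left(\|f-g\|+\tau\|Lg\|\right),\quad\forall\,\tau>0,
\]
where $g$ ranges over polynomials or, equivalently, over smooth functions.

We also measure smoothness by differences. Given $h>0$, we call a pair $\{i,j\}$ \emph{admissible} at $x$ if both points $x\pm h\sqrt{x_ix_j}\,e_{ij}$ lie in $S$, that is, if $h\sqrt{x_ix_j}\leq\min\{x_i,x_j\}$. In that case we set
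\[
\Delta_h^{ij}f(x):=f(x+h\sqrt{x_ix_j}\,e_{ij})-2f(x)+f(x-h\sqrt{x_ix_j}\,e_{ij}),
\]
and otherwise we set $\Delta_h^{ij}f(x):=0$. For $U\subseteq S$ we define
\begin{equation}
\label{eq:modulus}
\Delta_h:=\sum_{i<j}\Delta^{ij}_h,\qquad
\omega(f,t;U):=\sup_{0<h\leq t}\ \sup_{x\in U}|\Delta_hf(x)|,
\end{equation}
and we let $\omega(f,t):=\omega(f,t;S)$. When $d=1$, this is the modulus $\omega^2_\varphi(f,t)$.

We prove the following three theorems.

\begin{thm}[Error of Bernstein polynomials on a simplex]
\label{thm:Main}
There is a positive constant, $C=C(d)$, such that for all $f\in C(S)$ and all $n\geq1$,
\begin{align}
\label{eq:Main_K}
C^{-1}K(f,1/n)&\leq\|B_nf-f\|\leq C\,K(f,1/n),\\
\label{eq:Main_omega}
C^{-1}\omega(f,n^{-1/2})&\leq\|B_nf-f\|\leq C\,\omega(f,n^{-1/2}).
\end{align}
\end{thm}

The second theorem includes the cube, with unrelated degrees in the different variables, and the Boolean sums $I-(I-B_n)^r$. A superscript $(j)$ indicates that an operator acts in the $j$-th factor of a product.

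\begin{thm}[Products, iterates and Boolean sums]
\label{thm:General}
Let $r,d_1,\ldots,d_J$ be positive integers. There is a positive constant, $C=C(r,d_1,\ldots,d_J)$, with the following property. Given any positive integers $m_j$ and $n_j$, for $j=1,\ldots,J$, let
\[
P:=\prod_{j=1}^J\big(B^{(j)}_{n_j}\big)^{m_j},\qquad A:=\sum_{j=1}^J\frac{m_j}{n_j}L^{(j)}.
\]
Then, for all $f\in C(S_{d_1}\times\cdots\times S_{d_J})$,
\begin{equation}
\label{eq:General}
C^{-1}\cK(f)\leq\|(I-P)^rf\|\leq C\,\cK(f),\qquad
\cK(f):=\inf_g\left(\|f-g\|+\|A^rg\|\right),
\end{equation}
where $g$ ranges over polynomials.
\end{thm}

\begin{thm}[Local direct and converse estimates]
\label{thm:Local}
There is a positive constant, $C=C(d)$, with the following property. Let $x^0\in S$ and $U_R:=\{x\in S:|x-x^0|\leq R\}$. Then, for all $R\in(0,1]$, $n\geq1$ and $f\in C(S)$,
\begin{align}
\label{eq:Local_converse}
\omega(f,n^{-1/2};U_R)&\leq C\Big(\|B_nf-f\|_{C(U_{2R})}+\frac{\|f\|}{nR^2}\Big),\\
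\label{eq:Local_direct}
\|B_nf-f\|_{C(U_R)}&\leq C\Big(\omega(f,n^{-1/2};U_{2R})+\frac{\|f\|}{nR^2}\Big).
\end{align}
\end{thm}

\begin{rmk}[The choice of the modulus]
\label{rmk:Sum}
The usual modulus on a simplex measures each $\Delta_h^{ij}f$ separately. For $d\geq2$ it cannot replace $\omega$ in \eqref{eq:Main_omega}, as a classical example from elliptic theory shows. Take affine coordinates $y$, centered at an interior point, in which $L$ equals the Laplacian at $y=0$. Let $f:=\chi(y)\,y_1y_2\log|y|$, where $\chi$ is a smooth cut-off function equal to $1$ near $0$. The functions $f_\eps:=\frac12\chi\, y_1y_2\log(|y|^2+\eps^2)$ converge uniformly to $f$, and $\|Lf_\eps\|$ stays bounded. Hence $\|B_nf-f\|=O(1/n)$, by \eqref{eq:Main_K}. On the other hand, $f_{y_1y_2}$ is unbounded near $0$, and it is a linear combination of the functions $\partial^2_{ij}f$. Therefore $h^{-2}\|\Delta_h^{ij}f\|\to\infty$ as $h\to0$, for some pair $\{i,j\}$.
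\end{rmk}

The a priori estimate \cite[Theorem 1.1]{Pop} controls the derivatives of a solution of $u_t=Lu$, up to the corners, by the supremum of $|u|$. We need such a bound with the sharp power of time, and we need it for the chain, for the diffusion, and for one composed with the other. This is Theorem \ref{thm:C0}, which we prove by counting ancestors. It implies the interpolation inequality
\begin{equation}
\label{eq:Key}
\left\|\left(B_n-I-n^{-1}L\right)B_n^Nf\right\|\leq CN^{-1/2}K(f,1/n),\quad\forall\,n,N\geq1 .
\end{equation}
Testing the $K$-functional with $B_n^Nf$ then gives
\[
K(f,1/n)\leq(N+1)\|B_nf-f\|+CN^{-1/2}K(f,1/n),
\]
and the last term is absorbed when $N$ is large. To pass to the modulus $\omega$, we combine a H\"older estimate in terms of the supremum norm with a second absorption. Theorem \ref{thm:Local} is obtained as in \cite[\S 3]{Pop}: an interpolation inequality shows that commutators with cut-off functions are of lower order, and they are removed by N.~V.~Krylov's iteration over nested balls \cite[Theorem 8.11.1]{Krylov}.

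\subsection{Comparison with previous research}
For $d=1$, Z.~Ditzian and K.~Ivanov \cite{DI} proved a converse inequality involving two degrees, and they conjectured in \cite[Remark 8.6]{DI} that one degree suffices. This is the result of \cite{Totik,KZ2}; see \cite[\S 8]{Survey} for its history. More recently, J.~Adell and D.~C\'ardenas-Morales \cite{AC1,AC2} obtained explicit constants, again on the interval. We do not use the one-dimensional theorem, and our argument contains a proof of it.

For $d\geq2$, the rates $O(n^{-\alpha})$ with $0<\alpha<1$ are characterized in \cite{D86}. The work closest to ours is \cite{DZ}, where direct and converse estimates in terms of a $K$-functional identify the class with the optimal rate $O(1/n)$, on the simplex and on the cube. Direct and inverse theorems for Boolean sums were proved by H.~Gonska and X.~Zhou \cite{GZ} on the interval, and by C.~Ding and F.~Cao \cite{DC} in several variables. These characterizations concern the behavior of the whole sequence of errors. Theorems \ref{thm:Main} and \ref{thm:General} determine each term of the sequence up to a constant factor, with no additive remainder. Inequalities of type A on the simplex are known for the Bernstein--Durrmeyer operators \cite{CDI,KZ1}. Those operators commute with the associated differential operator, while $B_n$ does not commute with $L$ in general.

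Several ingredients of our proofs have earlier sources. Testing the $K$-functional with an iterate, and absorbing a Voronovskaya remainder, is the scheme of \cite{DI,KZ1,KZ2}. What we add to it is estimate \eqref{eq:Key}, whose proof needs no bound of individual second derivatives by $\|Lg\|$. By Remark \ref{rmk:Sum}, no such bound exists when $d\geq2$. The convergence of iterates of $B_n$ to a semigroup is classical \cite{KaZ}; see \cite{KYZ} for the probabilistic view. Decomposing the Wright--Fisher evolution according to the number of ancestors is a standard device in genetics \cite{Kingman,Tavare}. The complex domains of \S\ref{subsec:Norms} are sublevel sets of the extremal function of the simplex, computed by M.~Baran \cite{Baran}. Finally, a modulus built from a sum of second differences was used by Ditzian \cite{D91} for the Laplacian on Euclidean space.

\subsection{Applications of the main results}
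By \eqref{eq:Main_omega}, for \emph{any} positive numbers $\psi_n$, we have $\|B_nf-f\|=O(\psi_n)$ if and only if $\omega(f,n^{-1/2})=O(\psi_n)$. This remains true along any subsequence of degrees. Since $K(f,\tau)$ is nondecreasing and $K(f,\tau)/\tau$ is nonincreasing in $\tau$, we also obtain
\[
C^{-1}\|B_{n'}f-f\|\leq\|B_nf-f\|\leq C\,\frac{n'}{n}\,\|B_{n'}f-f\|,\quad\forall\,n\leq n'.
\]
So the error cannot be exceptionally small at an isolated degree.

There is also a consequence for the genetic model. Let $T_t$ be the semigroup of the diffusion. We apply Theorem \ref{thm:General} to the pairs $(m,n)$ and $(lm,ln)$, and we let $l\to\infty$ using \eqref{eq:Trotter} below. This gives
\[
C^{-1}\|T_{m/n}f-f\|\leq\|B_n^mf-f\|\leq C\|T_{m/n}f-f\|,\quad\forall\,f\in C(S),
\]
with a constant independent of the population size $n$ and of the number of generations $m$.

\subsection{Outline of the article}
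In \S\ref{sec:Norms} we compare $B_n-I$ and $\Delta_h$ with $L$ on polynomials with bounded Bernstein coefficients. In \S\ref{sec:C0} we prove the $C^0$-estimate and deduce interpolation inequalities from it. Theorems \ref{thm:General} and \ref{thm:Main} are proved, in this order, in \S\ref{sec:Global}, and Theorem \ref{thm:Local} is proved in \S\ref{sec:Local}.

\subsection{Notations and conventions}
The set $\NN$ contains $0$. Unless we say otherwise, constants $C$ depend only on the dimensions and on the orders $r,l,M$ which appear in the statement. We write $\cP$ for the space of real polynomials on the domain under discussion. Every seminorm on $\cP$ is continuous on each subspace of bounded degree, and all our limits and integrals of polynomials are taken in such a subspace. As in \cite{EM,Pop}, we use the distance and the associated Lipschitz seminorm
\[
\rho(x,y):=\max_{0\leq i\leq d}\left|\sqrt{x_i}-\sqrt{y_i}\right|,\qquad
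[u]:=\sup_{x\neq y}\frac{|u(x)-u(y)|}{\rho(x,y)} .
\]
Note that $|x_i-y_i|\leq2\rho(x,y)$.

Given $x\in S$, let $\xi_1,\ldots,\xi_n$ be independent, with $\PP(\xi_a=i)=x_i$, and let $X:=n^{-1}\sum_ae_{\xi_a}$. Since $(\sqrt{X_i}-\sqrt{x_i})^2\leq(X_i-x_i)^2/x_i$ when $x_i>0$, and $X_i=0$ when $x_i=0$, we have
\begin{equation}
\label{eq:Sampling}
B_nf(x)=\EE f(X),\qquad\EE X=x,\qquad\EE\rho(x,X)^2\leq\frac{d+1}n .
\end{equation}
The covariance matrix of $X$ is $n^{-1}\sum_{i<j}x_ix_j\,e_{ij}\otimes e_{ij}$.

\section{Anisotropic norms of polynomials}
\label{sec:Norms}
Near the face $\{x_i=0\}$, a polynomial of degree $k$ with bounded Bernstein coefficients varies on the scale $\sqrt{x_i/k}+1/k$. In \S\ref{subsec:Norms} we express this fact through supremum norms on complex domains. In \S\ref{subsec:Voronovskaya} we use these norms to estimate Taylor remainders.

\subsection{Definition of the anisotropic norms}
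\label{subsec:Norms}
Polynomials on $S$ extend uniquely to $H:=\{z\in\CC^{d+1}:\sum_iz_i=1\}$. We let $|z|_1:=\sum_i|z_i|$ and, for $\delta\in(0,1]$,
\[
\Omega_\delta:=\{z\in H:|z|_1\leq1+\delta\},\qquad\|u\|_\delta:=\sup_{\Omega_\delta}|u| .
\]
Each $\Omega_\delta$ contains $S$. For $k\geq1$, let $\cB_k$ be the convex set of polynomials
\begin{equation}
\label{eq:Bk}
p(z)=\sum_{i_1,\ldots,i_k=0}^dF(i_1,\ldots,i_k)\,z_{i_1}\cdots z_{i_k},\qquad F:\{0,\ldots,d\}^k\to[-1,1].
\end{equation}
If $\|f\|\leq1$, then $B_nf\in\cB_n$, by \eqref{eq:Sampling}. Every polynomial of degree at most $k$ is a multiple of an element of $\cB_k$. From $|p(z)|\leq|z|_1^k$ we get
\begin{equation}
\label{eq:Bk_bound}
\|p\|\leq1\quad\hbox{and}\quad\|p\|_{1/k}\leq3,\quad\forall\,p\in\cB_k .
\end{equation}

\begin{lem}[Geometry of the domains $\Omega_\delta$]
\label{lem:Geometry}
Let $\kappa_1:=1/(16(d+1))$, $\delta\in(0,1]$ and $z\in\Omega_{\delta/4}$. If $\zeta\in\CC^{d+1}$ satisfies $\sum_i\zeta_i=0$ and $|\zeta_i|\leq\kappa_1\sqrt{\delta(|z_i|+\delta)}$ for all $i$, then $z+\zeta\in\Omega_\delta$.
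\end{lem}

\begin{proof}
Choose square roots $a_i$ of $z_i$ and $b_i$ of $z_i+\zeta_i$ with $|b_i-a_i|\leq|b_i+a_i|$. Then $|b_i+a_i|\geq|a_i|$, and so
\[
|b_i-a_i|^2\leq|\zeta_i|\quad\hbox{and}\quad|z_i|\,|b_i-a_i|^2\leq|\zeta_i|^2 .
\]
We use the first inequality if $|z_i|\leq\delta$, and the second one otherwise. In both cases $|b_i-a_i|^2\leq2\kappa_1\delta$. Now $|z|_1-1=\sum_i(|z_i|-\operatorname{Re}z_i)=2\sum_i(\operatorname{Im}a_i)^2$, and the same identity relates $z+\zeta$ to the numbers $b_i$. Minkowski's inequality gives
\[
(|z+\zeta|_1-1)^{1/2}\leq(\delta/4)^{1/2}+(4(d+1)\kappa_1\delta)^{1/2}=\delta^{1/2}.\qedhere
\]
\end{proof}

\subsection{Inequalities of Bernstein and Voronovskaya type}
\label{subsec:Voronovskaya}
For fixed $n$, we define operators $Q_l:\cP\to\cP$ by
\[
Q_lu(z):=\frac1{l!}\sum_{|\nu|=n}\binom n\nu z^\nu\,\frac{d^l}{ds^l}\Big|_{s=0}u\big(z+s(\nu/n-z)\big),\quad\forall\,l\in\NN .
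\]
The definition is symmetric in the coordinates. The formulas for the mean and the covariance of $X$ show that $Q_0=I$, $Q_1=0$ and $Q_2=L/n$.

\begin{lem}[Expansion of $B_n$]
\label{lem:Expansion}
Let $\delta\in(0,1]$ and $n\delta\geq1$. Let $l\in\NN$, and let $M\geq2$ be even. Then, for all $u\in\cP$,
\begin{align}
\label{eq:Ql}
\|Q_lu\|_{\delta/4}&\leq C(n\delta)^{-l/2}\|u\|_\delta,\\
\label{eq:Remainder}
\Big\|B_nu-\sum_{l<M}Q_lu\Big\|&\leq C(n\delta)^{-M/2}\|u\|_\delta .
\end{align}
\end{lem}

\begin{proof}
Fix $z\in\Omega_{\delta/4}$. After relabeling, $|z_0|\geq1/(d+1)$, and we use $z_1,\ldots,z_d$ as coordinates on $H$. Let
\[
\sigma_i:=\kappa_2\sqrt{\delta(|z_i|+\delta)},\quad i=1,\ldots,d,\qquad\kappa_2:=\frac{\kappa_1}{d\sqrt{3(d+1)}} .
\]
If $|\zeta_i|\leq\sigma_i$ for $i\geq1$, then $|\zeta_1+\cdots+\zeta_d|\leq\kappa_1\sqrt{\delta|z_0|}$. By Lemma \ref{lem:Geometry}, the polydisc with center $z$ and radii $\sigma_i$ lies in $\Omega_\delta$. Cauchy's inequality yields
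\begin{equation}
\label{eq:Cauchy}
|D^\beta u(z)|\leq\beta!\,\sigma^{-\beta}\|u\|_\delta,\quad\forall\,\beta\in\NN^d .
\end{equation}
In these coordinates $Q_lu=\sum_{|\beta|=l}\mu_\beta D^\beta u/\beta!$, where
\[
\mu_\beta(z):=\sum_{|\nu|=n}\binom n\nu z^\nu\prod_{i=1}^d(\nu_i/n-z_i)^{\beta_i}.
\]
For $w\in\CC^d$ and $a:=\sum_{i=1}^dz_iw_i$, the multinomial theorem gives
\[
\sum_\beta\mu_\beta(z)\frac{(nw)^\beta}{\beta!}=\Big[e^{-a}\Big(1+\sum_{i=1}^dz_i(e^{w_i}-1)\Big)\Big]^n .
\]
Suppose that $|w_i|\leq(n(|z_i|+\delta))^{-1/2}$ for all $i$. Then $|w_i|\leq1$, $|z_i||w_i|^2\leq1/n$ and $|a|\leq Cn^{-1/2}$. The bracket equals $e^{-a}(1+a+O(1/n))=1+O(1/n)$, so its $n$-th power is bounded by a constant depending only on $d$. Cauchy's inequality in $w$ now gives
\begin{equation}
\label{eq:Moments}
|\mu_\beta(z)|\leq C\beta!\prod_{i=1}^d\Big(\frac{|z_i|+\delta}n\Big)^{\beta_i/2}=C\beta!\,\kappa_2^{-|\beta|}(n\delta)^{-|\beta|/2}\sigma^\beta .
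\end{equation}
Estimate \eqref{eq:Ql} follows from \eqref{eq:Cauchy} and \eqref{eq:Moments}.

For \eqref{eq:Remainder}, take $z=x\in S$. Given $y\in S\setminus\{x\}$, let $\lambda:=\max_{i\geq1}|y_i-x_i|/\sigma_i$. The polynomial $s\mapsto u(x+s(y-x))$ is bounded by $\|u\|_\delta$ on the disc $|s|\leq1/\lambda$. Its $l$-th coefficient is therefore at most $\lambda^l\|u\|_\delta$ in modulus. It follows that $u(y)$ differs from the sum of the coefficients of index $l<M$ by at most $C\lambda^M\|u\|_\delta$. Indeed, for $\lambda\leq1/2$ we sum the tail. For $\lambda>1/2$ we estimate each of the $M$ coefficients separately, and we use $|u(y)|\leq\|u\|_\delta$. We now put $y=X$ and take expectations. Since $M$ is even, \eqref{eq:Moments} gives
\[
\EE\lambda^M\leq\sum_{i=1}^d\sigma_i^{-M}\,\EE(X_i-x_i)^M\leq C(n\delta)^{-M/2}.\qedhere
\]
\end{proof}

\begin{prop}[Estimates on $\cB_k$]
\label{prop:Bk}
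Let $k,m,n,r$ be positive integers, let $\tau:=m/n$ and $h>0$. Then, for all $p\in\cB_k$,
\begin{align}
\label{eq:Bk_L}
\|L^rp\|&\leq C(k-1)^r,\\
\label{eq:Bk_B}
\|(B_n^m-I)^rp\|&\leq C((k-1)\tau)^r,\\
\label{eq:Bk_Vor}
\|(B_n^m-I)^rp-\tau^rL^rp\|&\leq C((k-1)\tau)^{r+1/2},\\
\label{eq:Bk_Delta}
\|\Delta_hp-2h^2Lp\|&\leq C((k-1)h^2)^2,\\
\label{eq:Bk_Lip}
[p]&\leq C\sqrt k,
\end{align}
where $C=C(d,r)$.
\end{prop}

\begin{proof}
The operators $L$, $B_n-I$ and $\Delta_h$ annihilate affine functions, so the first four inequalities hold for $k=1$. For $k\geq2$, it is enough to prove them with $k$ in place of $k-1$.

\setcounter{step}{0}
\begin{step}[Proof of \eqref{eq:Bk_L}, and reductions]
Estimate \eqref{eq:Ql}, with $l=2$ and any degree larger than $1/\delta$, says that $\|Lu\|_{\delta/4}\leq C\delta^{-1}\|u\|_\delta$. We apply this $r$ times, starting from \eqref{eq:Bk_bound}, and obtain \eqref{eq:Bk_L}.

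Since $B_n$ is a contraction, $\|(B_n^m-I)^rp\|\leq2^r$. Together with \eqref{eq:Bk_L}, this proves \eqref{eq:Bk_B} and \eqref{eq:Bk_Vor} when $k\tau\geq4^{-r}$. When $k\tau<4^{-r}$, estimate \eqref{eq:Bk_B} follows from \eqref{eq:Bk_L} and \eqref{eq:Bk_Vor}. So we only need to prove \eqref{eq:Bk_Vor} for $k\tau<4^{-r}$.
\end{step}

\begin{step}[Proof of \eqref{eq:Bk_Vor} for $m=1$]
Let $G:=B_n-I$ and $Q:=Q_2+\cdots+Q_{2r+1}$. Lemma \ref{lem:Expansion} applies with $\delta=4^{-j}/k$ for $0\leq j\leq r$, and for these values $(n\delta)^{-1}\leq4^rk/n$. We write
\[
G^r-Q_2^r=\sum_{j=0}^{r-1}G^j(G-Q)Q^{r-1-j}+(Q^r-Q_2^r).
\]
By \eqref{eq:Bk_bound} and \eqref{eq:Ql}, we have $\|Q^ip\|_{4^{-i}/k}\leq C$ for $0\leq i<r$. By \eqref{eq:Remainder} with $M=2r+2$, and because $\|Gu\|\leq2\|u\|$, each term of the sum maps $p$ to a function of norm at most $C(k/n)^{r+1}$. The operator $Q^r-Q_2^r$ is a sum of products $Q_{l_1}\cdots Q_{l_r}$ with $l_1+\cdots+l_r\geq2r+1$. By \eqref{eq:Ql}, each of them contributes at most $C(k/n)^{r+1/2}$. Thus \eqref{eq:Bk_Vor} and \eqref{eq:Bk_B} hold for $m=1$ and all $r$.
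\end{step}

\begin{step}[Proof of \eqref{eq:Bk_Vor} for all $m$]
We have $(B_n^m-I)^r=(\sum_{j<m}B_n^j)^rG^r$. The operator $(\sum_{j<m}B_n^j)^r-m^rI$ is a sum of $m^r$ operators $B_n^i-I$ with $i\leq rm$, and $\|(B_n^i-I)u\|\leq i\|Gu\|$. Hence the previous step gives
\begin{align*}
\|(B_n^m-I)^rp-\tau^rL^rp\|&\leq rm^{r+1}\|G^{r+1}p\|+m^r\|G^rp-n^{-r}L^rp\|\\
&\leq C(k\tau)^{r+1}+C(k\tau)^{r+1/2},
\end{align*}
which suffices because $k\tau<1$.
\end{step}

\begin{step}[Proof of \eqref{eq:Bk_Delta}]
If $h\sqrt k>\kappa_1/2$, we use \eqref{eq:Bk_L} and $\|\Delta_hp\|\leq C$. Suppose that $h\sqrt k\leq\kappa_1/2$. Fix $x\in S$ and a pair $\{i,j\}$, labeled so that $x_i\leq x_j$. Let $\phi(s):=p(x+se_{ij})$ and $a:=h\sqrt{x_ix_j}\leq h\sqrt{x_i}$. We must bound $\Delta_h^{ij}p(x)-a^2\phi''(0)$. By Lemma \ref{lem:Geometry} and \eqref{eq:Bk_bound}, we have $|\phi|\leq3$ on the complex disc of radius $\sigma:=\kappa_1\sqrt{(x_i+1/k)/k}$. Moreover, $a/\sigma\leq h\sqrt k/\kappa_1\leq1/2$.

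If the pair is admissible, the power series of $\phi$ gives
\[
|\phi(a)-2\phi(0)+\phi(-a)-a^2\phi''(0)|\leq C(a/\sigma)^4\leq Ch^4k^2 .
\]
If it is not admissible, then $\Delta^{ij}_hp(x)=0$ and $x_i<a\leq h\sqrt{x_i}$, so that $a\leq h^2$. Since $\sigma\geq\kappa_1/k$, we get $a^2|\phi''(0)|\leq6(a/\sigma)^2\leq Ch^4k^2$. We conclude by summing over all pairs.
\end{step}

\begin{step}[Proof of \eqref{eq:Bk_Lip}]
For $\mathbf i=(i_1,\ldots,i_k)$, write $x_{\mathbf i}:=x_{i_1}\cdots x_{i_k}$, and let $b:=\sum_i\sqrt{x_iy_i}\in[0,1]$. By the Cauchy--Schwarz inequality,
\[
|p(x)-p(y)|^2\leq\Big(\sum_{\mathbf i}|x_{\mathbf i}-y_{\mathbf i}|\Big)^2\leq4\sum_{\mathbf i}(\sqrt{x_{\mathbf i}}-\sqrt{y_{\mathbf i}})^2=8(1-b^k)\leq8k(1-b).
\]
Finally, $2(1-b)=\sum_i(\sqrt{x_i}-\sqrt{y_i})^2\leq(d+1)\rho(x,y)^2$.\qedhere
\end{step}
\end{proof}

\section{A priori $C^0$-estimates}
\label{sec:C0}
The polynomial $B_n^Nf$ may have degree $n$, however large $N$ is. We show in \S\ref{subsec:C0} that it is nevertheless an average of polynomials with bounded Bernstein coefficients, whose degrees are typically of size $1+n/N$. The resulting interpolation inequalities are collected in \S\ref{subsec:Interpolation}.

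\subsection{Estimates for the chain and for the diffusion}
\label{subsec:C0}
Let $Y_{n,k}$ be the number of distinct values among $k$ independent uniform samples from $\{1,\ldots,n\}$. In genetic terms, it is the number of parents of $k$ individuals. For real $q\geq1$, let
\[
c_q:=(2^{1/q}-1)/2\in(0,1/2].
\]

\begin{lem}[One generation]
\label{lem:Generation}
If $p\in\cB_k$, there are $p_l\in\cB_l$ such that
\begin{equation}
\label{eq:Mixture}
B_np=\sum_{l=1}^k\PP(Y_{n,k}=l)\,p_l .
\end{equation}
Moreover, for all $q\geq1$,
\begin{equation}
\label{eq:Ancestors}
\EE(Y_{n,k}-1)^q\leq\Phi_n\big((k-1)^q\big),\quad\hbox{where}\quad\Phi_n(y):=y\Big(1+\frac{c_q}n\,y^{1/q}\Big)^{-q}.
\end{equation}
\end{lem}

\begin{proof}
With the notation of \eqref{eq:Sampling} and \eqref{eq:Bk},
\[
B_np(x)=\EE p(X)=n^{-k}\sum_{a_1,\ldots,a_k=1}^n\EE F(\xi_{a_1},\ldots,\xi_{a_k}).
\]
If $a_1,\ldots,a_k$ take exactly $l$ distinct values, then $F(\xi_{a_1},\ldots,\xi_{a_k})$ is a function of $l$ independent samples from $x$, with values in $[-1,1]$. Its expectation, as a function of $x$, belongs to $\cB_l$. Identity \eqref{eq:Mixture} follows because $\cB_l$ is convex.

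Write $Y:=Y_{n,k}$ and $j:=k-1$. If $j=0$ or $n=1$, then $Y=1$ and \eqref{eq:Ancestors} is clear. Otherwise, $\Phi_n(j^q)=(1/j+c_q/n)^{-q}$. When $j\geq2n$, this is at least $n^q$, and we use $Y\leq n$.

Suppose that $j<2n$. We count the values that differ from the first sample, and we use the inequalities $1-1/n\geq e^{-1/(n-1)}$ and $1-e^{-v}\leq v/(1+v/2)$ for $v\geq0$. This gives
\[
\EE(Y-1)=(n-1)\Big(1-\Big(1-\frac1n\Big)^j\Big)\leq(n-1)\big(1-e^{-j/(n-1)}\big)\leq\frac j{1+j/(2n)} .
\]
By convexity, $(1+c_qv)^q\leq1+v/2$ on $[0,2]$, as equality holds at both endpoints. Since $Y-1\leq j$, we obtain
\[
\EE(Y-1)^q\leq\frac{j^q}{1+j/(2n)}\leq\frac{j^q}{(1+c_qj/n)^q}=\Phi_n(j^q).\qedhere
\]
\end{proof}

Neither $L$ nor $B_n$ raises the degree of a polynomial, so $T_t:=e^{tL}$ is defined on $\cP$. By \eqref{eq:Bk_Vor}, we have $B_n=I+L/n+O(n^{-3/2})$ on each finite-dimensional space of polynomials of bounded degree. Consequently,
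\begin{equation}
\label{eq:Trotter}
T_tf=\lim_{n\to\infty}B_n^{\lfloor nt\rfloor}f,\quad\forall\,f\in\cP,\quad\forall\,t\geq0 .
\end{equation}
In particular, $T_t$ is a contraction. By density it extends to $C(S)$, where \eqref{eq:Trotter} remains valid.

\begin{thm}[$C^0$-estimate]
\label{thm:C0}
Let $q\geq1$ and $a,b\geq0$. Let $\cN$ be a seminorm on $\cP$ such that $\cN(p)\leq a(k-1)^q+b$, for all $k\geq1$ and $p\in\cB_k$. Then, for all $n\geq1$, $N\in\NN$ and $t\geq0$ with $N+t>0$,
\begin{equation}
\label{eq:C0}
\cN(B_n^NT_tf)\leq\Big(a\,c_q^{-q}\Big(\frac Nn+t\Big)^{-q}+b\Big)\|f\|,\quad\forall\,f\in\cP .
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\|f\|\leq1$. Let $n_1,\ldots,n_i$ be arbitrary positive integers, and let $\theta_i:=1/n_1+\cdots+1/n_i$. We claim that there is a finite convex combination
\begin{equation}
\label{eq:Claim}
B_{n_i}\cdots B_{n_1}f=\sum_k\pi_kp_k,\qquad p_k\in\cB_k,\qquad\sum_k\pi_k(k-1)^q\leq(c_q\theta_i)^{-q}.
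\end{equation}
For $i=1$, this holds because $B_{n_1}f\in\cB_{n_1}$. Assume \eqref{eq:Claim}, and apply $B_{n_{i+1}}$ to each $p_k$. By \eqref{eq:Mixture} and the convexity of the sets $\cB_l$, we obtain a combination of the same form, with weights $\pi'_l$. Each function $\Phi_n$ is increasing and concave, since $\Phi_n'(y)=(1+c_qy^{1/q}/n)^{-q-1}$. Thus \eqref{eq:Ancestors} and Jensen's inequality give
\[
\sum_l\pi_l'(l-1)^q\leq\sum_k\pi_k\Phi_{n_{i+1}}\big((k-1)^q\big)\leq\Phi_{n_{i+1}}\big((c_q\theta_i)^{-q}\big)=(c_q\theta_{i+1})^{-q},
\]
which proves the claim.

It follows that $\cN(B_{n_i}\cdots B_{n_1}f)\leq a(c_q\theta_i)^{-q}+b$. We apply this to $B_n^NB_{n'}^{\lfloor n't\rfloor}f$, and we let $n'\to\infty$ using \eqref{eq:Trotter}.
\end{proof}

\subsection{Interpolation inequalities}
\label{subsec:Interpolation}
The next lemma turns a bound by the supremum norm into a bound by a $K$-functional. In it, $\cP$ may be the space of polynomials on a product of simplices.

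\begin{lem}[From $C^0$-estimates to $K$-functionals]
\label{lem:Integration}
Let $A$ be a linear operator on $\cP$ which does not raise degrees. Let $r\geq1$ be an integer, and let $a,s_0,\theta>0$. Suppose that a seminorm $\cN$ satisfies
\[
\cN(e^{sA}g)\leq a(s_0+s)^{-r-\theta}\|g\|,\quad\forall\,s\geq0,\quad\forall\,g\in\cP .
\]
Then, with $C=C(r,\theta)$,
\[
\cN(f)\leq Ca\,s_0^{-r-\theta}\inf_{g\in\cP}\left(\|f-g\|+s_0^r\|A^rg\|\right),\quad\forall\,f\in\cP .
\]
\end{lem}

\begin{proof}
We have $e^{sA}g=e^{s'A}g-\int_s^{s'}e^{vA}Ag\,dv$. Applying $\cN$ and letting $s'\to\infty$, we find that
\[
\cN(e^{sA}g)\leq\int_s^\infty\cN(e^{vA}Ag)\,dv .
\]
We use this inequality $r$ times, and then we apply the hypothesis to $A^rg$. The result is $\cN(g)\leq Cas_0^{-\theta}\|A^rg\|$. The hypothesis with $s=0$ bounds $\cN(f-g)$.
\end{proof}

\begin{cor}[Interpolation inequalities on the simplex]
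\label{cor:Interpolation}
For all $f\in\cP$, $h,s>0$ and $\eps\in(0,1]$,
\begin{align}
\label{eq:Int_T}
\|f-T_sf\|&\leq2K(f,s),\\
\label{eq:Int_consistency}
\|(\Delta_h-2h^2L)T_sf\|&\leq C(h^2/s)^2K(f,s),\\
\label{eq:Int_Delta}
\omega(f,h)&\leq CK(f,h^2),\\
\label{eq:Int_Lip}
[f]&\leq C\left(\eps\|Lf\|+\eps^{-1}\|f\|\right).
\end{align}
\end{cor}

\begin{proof}
For $g\in\cP$ we have
\begin{equation}
\label{eq:Duhamel}
g=T_sg-\int_0^sT_vLg\,dv ,
\end{equation}
so $\|g-T_sg\|\leq s\|Lg\|$, and \eqref{eq:Int_T} follows.

By \eqref{eq:Bk_Delta} and Theorem \ref{thm:C0}, the seminorm $\cN(g):=\|(\Delta_h-2h^2L)T_sg\|$ satisfies the hypothesis of Lemma \ref{lem:Integration} with $A=L$, $r=\theta=1$, $s_0=s$ and $a=Ch^4$. This proves \eqref{eq:Int_consistency}.

Taking $s=h^2$ in \eqref{eq:Int_consistency}, we get
\[
\|\Delta_hg\|\leq C\|g-T_sg\|+2h^2\|T_sLg\|+CK(g,h^2)\leq Ch^2\|Lg\| .
\]
As $\|\Delta_h(f-g)\|\leq C\|f-g\|$ and $K(f,\cdot)$ is nondecreasing, we obtain \eqref{eq:Int_Delta}.

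For $v\in(0,1]$ we have $\sqrt k\leq\sqrt v\,(k-1)+2/\sqrt v$. Hence \eqref{eq:Bk_Lip} and Theorem \ref{thm:C0}, with $q=1$, give $[T_vg]\leq Cv^{-1/2}\|g\|$. Inserting this in \eqref{eq:Duhamel}, with $s=\eps^2$, proves \eqref{eq:Int_Lip}.
\end{proof}

\section{Global direct and converse estimates}
\label{sec:Global}
All the quantities compared in Theorems \ref{thm:Main} and \ref{thm:General} are seminorms in $f$, bounded by a multiple of $\|f\|$. It is therefore enough to prove these theorems for polynomials $f$.

\subsection{Equivalence with the $K$-functional}
We first isolate the absorption argument.

\begin{prop}[A criterion for two-sided estimates]
\label{prop:Criterion}
Let $\cP$ be the space of polynomials on a product of simplices, and let $P$ and $A$ be linear operators on $\cP$. Assume that $A$ does not raise degrees, and that $P$ and $e^{sA}$, for $s\geq0$, are contractions. Let $\cR:=(P-I)^r-A^r$. Suppose that there are $a,\theta>0$ such that
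\begin{equation}
\label{eq:Hypothesis}
\|\cR P^Ne^{sA}f\|\leq a(N+s)^{-r-\theta}\|f\|,
\end{equation}
for all $f\in\cP$, $N\in\NN$ and $s\geq0$ with $N+s\geq1$. Then \eqref{eq:General} holds for all $f\in\cP$, with $C=C(a,r,\theta)$.
\end{prop}

\begin{proof}
Lemma \ref{lem:Integration}, applied to $\cN(g):=\|\cR P^Ne^{sA}g\|$ with $s_0=N+s\geq1$, gives
\begin{equation}
\label{eq:Small}
\|\cR P^Ne^{sA}f\|\leq C(N+s)^{-\theta}\cK(f).
\end{equation}

\setcounter{step}{0}
\begin{step}[The direct estimate]
Given $g\in\cP$, let
\[
u:=g-(I-e^A)^rg=\sum_{j=1}^r(-1)^{j+1}\binom rje^{jA}g .
\]
Since $e^A-I=\int_0^1e^{sA}A\,ds$, we have $\|g-u\|\leq\|A^rg\|$. Also $\|A^ru\|\leq2^r\|A^rg\|$, and \eqref{eq:Small} with $N=0$ gives $\|\cR u\|\leq C\cK(g)\leq C\|A^rg\|$. Therefore
\[
\|(I-P)^rf\|\leq2^r\|f-u\|+\|A^ru\|+\|\cR u\|\leq C\left(\|f-g\|+\|A^rg\|\right),
\]
and we take the infimum over $g$.
\end{step}

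\begin{step}[The converse estimate]
For $N\geq1$, let
\[
g:=f-(I-P^N)^rf=\sum_{j=1}^r(-1)^{j+1}\binom rjP^{jN}f .
\]
Because $I-P^N=(I+P+\cdots+P^{N-1})(I-P)$, we have $\|f-g\|\leq N^r\|(I-P)^rf\|$. By \eqref{eq:Small} with $s=0$,
\[
\|A^rg\|\leq\|(P-I)^rg\|+\|\cR g\|\leq2^r\|(I-P)^rf\|+CN^{-\theta}\cK(f).
\]
Adding the two bounds, we arrive at
\[
\cK(f)\leq(N^r+2^r)\|(I-P)^rf\|+CN^{-\theta}\cK(f).
\]
We fix $N=N(a,r,\theta)$ with $CN^{-\theta}\leq1/2$. The last term is finite, and it can be absorbed.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:General}]
We verify \eqref{eq:Hypothesis} with $\theta=1/2$. Let $\tau_j:=m_j/n_j$, and set
\[
P_j:=\big(B^{(j)}_{n_j}\big)^{m_j},\qquad G_j:=P_j-I,\qquad A_j:=\tau_jL^{(j)},\qquad E_j:=P_j^Ne^{sA_j}.
\]
On $S_{d_j}$, the operator $E_j$ is $B_{n_j}^{m_jN}T_{\tau_js}$, for which the total time in \eqref{eq:C0} equals $\tau_j(N+s)$. We combine Theorem \ref{thm:C0} with \eqref{eq:Bk_L}--\eqref{eq:Bk_Vor}. The powers of $\tau_j$ cancel, and for all $l\geq1$ we obtain the operator norm bounds
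\begin{equation}
\label{eq:Factors}
\begin{aligned}
\|G_j^lE_j\|+\|A_j^lE_j\|&\leq C(N+s)^{-l},\\
\|(G_j^l-A_j^l)E_j\|&\leq C(N+s)^{-l-1/2}.
\end{aligned}
\end{equation}
They are trivial for $l=0$. They remain valid on the product of the simplices, as we see by fixing the variables in the other factors.

Operators with different indices $j$ commute. Thus $P^Ne^{sA}=\prod_jE_j$ and $P=\prod_j(I+G_j)$. We write
\[
\cR=\Big((P-I)^r-\Big(\sum_jG_j\Big)^r\Big)+\sum_{l_1+\cdots+l_J=r}\frac{r!}{l_1!\cdots l_J!}\Big(\prod_jG_j^{l_j}-\prod_jA_j^{l_j}\Big).
\]
The first term is a sum of monomials in $G_1,\ldots,G_J$ of total degree at least $r+1$. By \eqref{eq:Factors}, its composition with $\prod_jE_j$ has norm at most $C(N+s)^{-r-1}$. In each of the remaining terms, we replace $G_j^{l_j}$ by $A_j^{l_j}$ one index at a time. By \eqref{eq:Factors}, each replacement contributes at most $C(N+s)^{-r-1/2}$. So \eqref{eq:Hypothesis} holds, and Proposition \ref{prop:Criterion} applies.
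\end{proof}

The case $J=r=m_1=1$ of Theorem \ref{thm:General} is \eqref{eq:Main_K}, and in this case \eqref{eq:Small} contains \eqref{eq:Key}.

\subsection{Equivalence with the modulus of smoothness}
Let $\vartheta:=1/(d(d+1))$ and $W_h:=I+\vartheta\Delta_h$. This is a Markov operator: $W_hf(x)=\EE f(X)$, where we choose an ordered pair $i\neq j$ uniformly, and we let $X:=x+h\sqrt{x_ix_j}\,e_{ij}$ if the pair is admissible, and $X:=x$ if it is not. From $|\sqrt{x_i\pm a}-\sqrt{x_i}|\leq a/\sqrt{x_i}$ we see that
\begin{equation}
\label{eq:Walk}
\EE X=x\quad\hbox{and}\quad\rho(x,X)\leq h .
\end{equation}
The next lemma is proved by the usual oscillation argument of elliptic regularity theory. The freedom to choose the step size takes the place of a Harnack inequality.

\begin{lem}[H\"older estimate by the supremum norm]
\label{lem:Holder}
There is $\gamma=\gamma(d)\in(0,1)$ such that, for all $w\in C(S)$ and $h\in(0,1]$,
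\begin{equation}
\label{eq:Holder}
|w(x)-w(y)|\leq C\Big(\frac{\rho(x,y)}h\Big)^\gamma\|w\|+C\omega(w,h),\quad\forall\,x,y\in S .
\end{equation}
\end{lem}

\begin{proof}
Let $\osc(\eps):=\sup\{|w(x)-w(y)|:\rho(x,y)\leq\eps\}$, and set
\[
\Lambda_0:=2\sqrt{2(d+1)},\qquad\Lambda:=\max\{2(d\Lambda_0+1),\,8(d+1)\}.
\]
We will show that
\begin{equation}
\label{eq:Osc}
\osc(\eps)\leq(1-\vartheta^d)\osc(\Lambda\eps)+2d\,\omega(w,h),\quad\hbox{if }\Lambda\eps\leq h .
\end{equation}
Iteration then gives $\osc(\Lambda^{-j}h)\leq2(1-\vartheta^d)^j\|w\|+2d\vartheta^{-d}\omega(w,h)$ for all $j\in\NN$. This is \eqref{eq:Holder} for $\rho(x,y)\leq h$, with $\Lambda^{-\gamma}=1-\vartheta^d$. For $\rho(x,y)>h$ the estimate is trivial.

Let $\rho(x,y)\leq\eps\leq h/\Lambda$, and relabel so that $x_0\geq1/(d+1)$. Then $|x_i-y_i|\leq2\eps$ for all $i$, and
\[
\min\{x_0,y_0\}\geq\frac1{2(d+1)}\geq2\eps .
\]
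Let $z\in S$ be the point with $z_i=\min\{x_i,y_i\}$ for $i\geq1$. We join $x$ to $z$ through the points
\[
v^0:=x,\qquad v^i:=v^{i-1}+(x_i-z_i)e_{0i},\quad i=1,\ldots,d .
\]
If $x_i>z_i$, the passage from $v^{i-1}$ to $v^i$ is one of the moves of $W_{h_i}$, where
\[
h_i:=\frac{x_i-z_i}{(x_i\,v_0^{i-1})^{1/2}}\leq\frac{2(\sqrt{x_i}-\sqrt{z_i})}{\sqrt{x_0}}\leq\Lambda_0\eps\leq h .
\]
Indeed, the pair $\{0,i\}$ is admissible because $x_i-z_i\leq\min\{x_i,2\eps\}\leq\min\{x_i,v_0^{i-1}\}$. We join $y$ to $z$ in the same way.

By \eqref{eq:Walk}, the points of both paths, together with all the points reached from them by one move with the corresponding step size, lie in the closed $\rho$-ball with center $x$ and radius $(d\Lambda_0+1)\eps$. Let $w^+$ and $w^-$ be the maximum and the minimum of $w$ on this ball, so that $w^+-w^-\leq\osc(\Lambda\eps)$. If $x_i>z_i$, then
\[
w^+-w(v^{i-1})+\omega(w,h)\geq w^+-W_{h_i}w(v^{i-1})\geq\vartheta\,\big(w^+-w(v^i)\big).
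\]
The inequality between the two outer terms also holds if $x_i=z_i$. Combining these $d$ inequalities, and arguing likewise with $w-w^-$ along the path from $y$, we get
\begin{align*}
w^+-w(x)&\geq\vartheta^d(w^+-w(z))-d\,\omega(w,h),\\
w(y)-w^-&\geq\vartheta^d(w(z)-w^-)-d\,\omega(w,h).
\end{align*}
Their sum is $w(x)-w(y)\leq(1-\vartheta^d)(w^+-w^-)+2d\,\omega(w,h)$, and \eqref{eq:Osc} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
We have proved \eqref{eq:Main_K}. In view of \eqref{eq:Int_Delta}, estimate \eqref{eq:Main_omega} will follow once we show that
\begin{equation}
\label{eq:K_by_omega}
K(f,t^2)\leq C\omega(f,t),\quad\forall\,f\in\cP,\quad\forall\,t\in(0,1].
\end{equation}
Let $\eta\in(0,1)$, and put $s:=\eta^2t^2$. The constants $C$ below do not depend on $\eta$.

\setcounter{step}{0}
\begin{step}[Decay of the $K$-functional at a smaller scale]
We claim that
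\begin{equation}
\label{eq:Down}
K(f,s)\leq C\eta^{\gamma/2}K(f,t^2)+C\omega(f,t).
\end{equation}
Let $n:=\lfloor1/s\rfloor$, so that $s\leq1/n\leq2s$, and let $h:=\sqrt\eta\,t$. By \eqref{eq:Main_K}, Lemma \ref{lem:Holder} and \eqref{eq:Sampling}, every $w\in\cP$ satisfies
\[
K(w,s)\leq C\|B_nw-w\|\leq C(nh^2)^{-\gamma/2}\|w\|+C\omega(w,h)\leq C\eta^{\gamma/2}\|w\|+C\omega(w,h).
\]
We take $w=f-g$ with $g\in\cP$. By \eqref{eq:Int_Delta}, we have $\omega(w,h)\leq\omega(f,t)+C\eta t^2\|Lg\|$. Hence
\[
K(f,s)\leq K(w,s)+s\|Lg\|\leq C\eta^{\gamma/2}\left(\|f-g\|+t^2\|Lg\|\right)+C\omega(f,t),
\]
and \eqref{eq:Down} follows on taking the infimum over $g$.
\end{step}

\begin{step}[Return to the original scale]
We claim that
\begin{equation}
\label{eq:Up}
K(f,t^2)\leq CK(f,s)+\eta^{-4}\omega(f,t).
\end{equation}
Define the polynomials
\[
u:=T_sf,\qquad v:=\int_0^\infty e^{-\lambda}\,T_{s+\lambda t^2}f\,d\lambda .
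\]
An integration by parts shows that $t^2Lv=v-u$. Now let $h:=\eta^2t$ and $\cR_h:=\Delta_h-2h^2L$. The function $s'\mapsto K(f,s')/(s')^2$ is nonincreasing, so \eqref{eq:Int_consistency} gives
\[
\|\cR_hv\|\leq C(h^2/s)^2K(f,s)=C\eta^4K(f,s).
\]
Since $t^2/h^2=\eta^{-4}$, the function $w:=v-f$ satisfies
\[
w-\frac1{2\eta^4}\Delta_hw=u-f+\frac1{2\eta^4}\left(\Delta_hf-\cR_hv\right)\quad\hbox{on }S .
\]
We have $\Delta_hw\leq0$ at a maximum point of $w$, and $\Delta_hw\geq0$ at a minimum point. So $\|w\|$ is at most the norm of the right-hand side. Using \eqref{eq:Int_T}, we get
\[
\|v-f\|\leq CK(f,s)+\tfrac12\eta^{-4}\omega(f,t).
\]
Finally, $K(f,t^2)\leq\|f-v\|+\|v-u\|\leq2\|f-v\|+\|f-u\|$, which proves \eqref{eq:Up}.
\end{step}

Inserting \eqref{eq:Down} in \eqref{eq:Up}, we obtain
\[
K(f,t^2)\leq C\eta^{\gamma/2}K(f,t^2)+(C+\eta^{-4})\,\omega(f,t).
\]
We fix $\eta=\eta(d)$ with $C\eta^{\gamma/2}\leq1/2$, and \eqref{eq:K_by_omega} follows by absorption.
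\end{proof}

\section{Local direct and converse estimates}
\label{sec:Local}
We localize Theorem \ref{thm:Main} by the iteration of \cite[Theorem 8.11.1]{Krylov}, in the way it is used in \cite[\S 3]{Pop}. Here Theorem \ref{thm:Main} takes the place of the global Schauder estimate, and \eqref{eq:Int_Lip} is the interpolation inequality which controls the commutators.

\begin{proof}[Proof of Theorem \ref{thm:Local}]
Let $t:=n^{-1/2}$, and consider the two families of operators $\{B_n\}$ and $\{W_h:0<h\leq t\}$. Let $\mathcal V$ be one of them, and let $\mathcal V'$ be the other. Set
\[
\mathcal E:=\sup_{V\in\mathcal V}\ \sup_{U_{2R}}|Vf-f| .
\]
Both \eqref{eq:Local_converse} and \eqref{eq:Local_direct} will follow from the bound
\begin{equation}
\label{eq:Local_goal}
\sup_{V\in\mathcal V'}\ \sup_{U_R}|Vf-f|\leq C\left(\mathcal E+t^2R^{-2}\|f\|\right).
\end{equation}
By Theorem \ref{thm:Main}, the supremum of $\|Vw-w\|$ over either family is comparable to $K(w,t^2)$, for all $w\in C(S)$. By \eqref{eq:Sampling} and \eqref{eq:Walk}, each operator in either family has the form $Vw(x)=\EE w(X)$, with $\EE X=x$ and $\EE\rho(x,X)^2\leq Ct^2$.

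For $N\in\NN$, let $R_N:=(2-2^{-N})R$ and $\ell_N:=2^{-N}R$. Choose smooth functions $\chi_N:S\to[0,1]$ such that $\chi_N=1$ on $U_{R_N}$, $\chi_N=0$ outside $U_{R_{N+1}}$, and
\[
|D\chi_N|\leq C\ell_N^{-1},\qquad|D^2\chi_N|\leq C\ell_N^{-2}.
\]
Taylor's formula and the bound $|X-x|\leq C\rho(x,X)$ give
\begin{equation}
\label{eq:Cutoff}
\|V\chi_N-\chi_N\|\leq Ct^2\ell_N^{-2}.
\end{equation}
We let $\alpha_N:=K(\chi_Nf,t^2)$, and we note that $\alpha_N\leq\|f\|$.

\setcounter{step}{0}
\begin{step}[Estimate of the commutator]
Let $w:=\chi_{N+1}f$, so that $\chi_Nw=\chi_Nf$. Then
\begin{equation}
\label{eq:Commutator}
V(\chi_Nf)-\chi_NVf=\Gamma+w\,(V\chi_N-\chi_N)-\chi_NV(f-w),
\end{equation}
where
\[
\Gamma(x):=\EE\big[(\chi_N(X)-\chi_N(x))(w(X)-w(x))\big].
\]
At points where $\chi_N\neq0$ we have $\chi_{N+1}=1$, and so $|V(f-w)|\leq\|f\|(\chi_{N+1}-V\chi_{N+1})$. By \eqref{eq:Cutoff}, the last two terms in \eqref{eq:Commutator} are bounded by $Ct^2\ell_N^{-2}\|f\|$. We claim that, for all $\eps\in(0,1)$,
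\begin{equation}
\label{eq:Gamma}
\|\Gamma\|\leq C\eps\,\alpha_{N+1}+C\eps^{-1}t^2\ell_N^{-2}\|f\| .
\end{equation}
If $t>\eps\ell_N$, this follows from the crude bound $\|\Gamma\|\leq Ct\ell_N^{-1}\|f\|$. Suppose that $t\leq\eps\ell_N$, and let $g\in\cP$. We have $|w(X)-w(x)|\leq2\|w-g\|+[g]\,\rho(x,X)$ and $\|g\|\leq\|w-g\|+\|f\|$. Using \eqref{eq:Int_Lip} with $\eps\ell_N$ in place of $\eps$, we obtain
\begin{align*}
\|\Gamma\|&\leq C\frac t{\ell_N}\|w-g\|+C\frac{t^2}{\ell_N}\Big(\eps\ell_N\|Lg\|+\frac{\|w-g\|+\|f\|}{\eps\ell_N}\Big)\\
&\leq C\eps\left(\|w-g\|+t^2\|Lg\|\right)+C\eps^{-1}t^2\ell_N^{-2}\|f\| .
\end{align*}
The infimum over $g$ gives \eqref{eq:Gamma}.
\end{step}

\begin{step}[Iteration]
For $V\in\mathcal V$, the function $(V-I)(\chi_Nf)$ is the sum of $\chi_N(Vf-f)$ and the left-hand side of \eqref{eq:Commutator}. The converse part of Theorem \ref{thm:Main} therefore yields
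\[
\alpha_N\leq C\mathcal E+C\eps\,\alpha_{N+1}+C\eps^{-1}4^Nt^2R^{-2}\|f\| .
\]
We fix $\eps=\eps(d)$ so that the coefficient of $\alpha_{N+1}$ is at most $1/8$. We then multiply by $8^{-N}$ and sum over $N$. The series $\sum_N8^{-N}\alpha_N$ converges, because the numbers $\alpha_N$ are bounded. Its terms with $N\geq1$ cancel, and we are left with
\begin{equation}
\label{eq:alpha0}
\alpha_0\leq C\left(\mathcal E+t^2R^{-2}\|f\|\right).
\end{equation}
\end{step}

Now let $V\in\mathcal V'$. On $U_R$ we have $\chi_0=1$, and hence
\[
Vf-f=(V-I)(\chi_0f)+V\big((1-\chi_0)f\big).
\]
The first term is bounded by $C\alpha_0$, by the direct part of Theorem \ref{thm:Main}. The second one is bounded on $U_R$ by $Ct^2R^{-2}\|f\|$, by \eqref{eq:Cutoff}. Together with \eqref{eq:alpha0}, these two bounds prove \eqref{eq:Local_goal}.
\end{proof}

\end{document}
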